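# Sharp error bounds for photoacoustic tomography with an uncertain, rough wave speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oksanen and Uhlmann bounded the error made by time reversal in photoacoustic tomography when the true wave speed $c$ is replaced by a guess $c_0$. They assumed a strictly convex function, a strictly convex boundary, a long measurement time, and a smooth $c$ that is bounded in $C^2$ and close to $c_0$ in $C^1$. We prove an estimate that contains theirs and holds for measurable $c$, with no closeness assumption, under a visibility condition on $c_0$ alone. The error is controlled by a norm of $c^{-2}-c_0^{-2}$ that is one derivative weaker than $L^\infty$. We also prove matching lower bounds.

## 1. Introduction

### 1.1. Setting

Let $n\ge2$, let $M\subset\mathbb R^n$ be a bounded open set with smooth boundary, and let $\Sigma=(0,T)\times\partial M$. For a wave speed $c$ put $\Box_c=c^{-2}\partial_t^2-\Delta$, and let $u_c^f$ solve

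$$\Box_cu=0\ \text{ in }\mathbb R\times\mathbb R^n,\qquad u(0)=f,\quad u_t(0)=0.$$

The measurement is $\Lambda_cf=u_c^f|_\Sigma$. All data are real valued. We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_\infty$ for the $L^\infty$ norm.

The guess $c_0$ is smooth and positive. By finite speed of propagation, we may take $c_0=1$ outside a large ball. A subscript $0$ on $\Box$, $u$, $\Lambda$ refers to $c_0$. Geodesics are unit speed geodesics of $c_0^{-2}dx^2$.

The time reversal operator of Stefanov and Uhlmann [SU1] is $Ah=v(0)$, where

$$\Box_0v=0\ \text{ in }(0,T)\times M,\qquad v|_\Sigma=h,\qquad v(T)=\phi,\quad v_t(T)=0,\tag{1}$$

and $\phi$ is the harmonic extension of $h(T)$ to $M$.

Fix a compact set $S\subset\overline M$, and let $H_S=\{f\in H^1(\mathbb R^n):\operatorname{supp}f\subset S\}$. This is a closed subspace of $H_0^1(M)$, which we equip with the norm $\|\nabla f\|$. Let $\Pi$ be the orthogonal projection onto $H_S$. Following [SU1, SU2], set

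$$R=\sum_{j\ge0}(I-\Pi A\Lambda_0)^j\,\Pi A,\qquad \tilde f=R\Lambda_cf.$$

For $S=\overline M$ we have $\Pi=I$, and $R$ is the operator $R_{c_0}$ of [OU]. Finally, fix a compact set $K\subset M$ outside which $c=c_0$.

### 1.2. Previous results

Oksanen and Uhlmann [OU, Theorem 1] make the following assumptions:

- $(\overline M,c_0^{-2}dx^2)$ has a strictly convex function without critical points, $\partial M$ is strictly convex, and no geodesic re-enters $\overline M$.
- $c$ is smooth, bounded in $C^2$, and sufficiently close to $c_0$ in $C^1$.
- $f$ is supported in $K$ and bounded in $H^3$.

For a large $T$ given by a Carleman estimate, they prove

$$\|\tilde f-f\|_{H^1}\le C\|c-c_0\|_\infty\|\Lambda_cf\|_{H^1(\Sigma)}^{1/2}.\tag{2}$$

To my knowledge this is still the best bound for this error. It is used in this form in [RV]. Results on recovering $c$ and $f$ together, such as [Ac, KU, MZ], require structural conditions on the unknowns and answer a different question.

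For $c=c_0$, the series converges under a visibility condition [SU1, SU2, QSUZ]. In control theory, Burq, Dehman and Le Rousseau [BDL] proved that observability under the geometric control condition survives small Lipschitz perturbations of a $C^1$ metric. Observability can fail for Hölder coefficients [CZ]. For periodically oscillating densities it holds at low frequencies [Le].

### 1.3. New results

Our only geometric assumption for the upper bounds is visibility:

**(V)** Every geodesic $\gamma$ with $\gamma(0)\in S$ satisfies $\gamma(T)\notin\overline M$ or $\gamma(-T)\notin\overline M$.

This allows nonconvex $M$, re-entering geodesics, and trapped geodesics that avoid $S$. The hypotheses of [OU] imply that the maximal length $T(M)$ of a geodesic in $\overline M$ is finite. They therefore imply (V) for $S=\overline M$ and every $T>T(M)/2$. Below that time, recovery on all of $M$ is unstable even when $c=c_0$ [SU1, §3].

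Fix $L$ with $L^{-1}<c_0<L$, and define

$$\mathcal C=\{c\text{ measurable}:\ L^{-1}\le c\le L,\ \ c=c_0\text{ outside }K\}.$$

For $c\in\mathcal C$ write $q=c^{-2}-c_0^{-2}$. For $\ell\ge0$ put

$$|q|_\ell=\inf\{\ell\|q_0\|_\infty+\|V\|_\infty:\ q=q_0+\operatorname{div}V\text{ in }\mathbb R^n,\ \ q_0,V\in L^\infty\}.$$

Then $|q|_\ell\le\ell\|q\|_\infty$ and $|q|_1=\|q\|_{W^{-1,\infty}}$. Given $\varepsilon_0>0$, let

$$\mathcal U=\{c\in\mathcal C:\|c-c_0\|_{W^{1,\infty}}\le\varepsilon_0\},\qquad \eta(c)=\inf_{c_1\in\mathcal U}\|c-c_1\|_\infty .$$

Thus $\eta=0$ on $\mathcal U$, and $\eta(c)\le\|c-c_0\|_\infty$ always. Fix $s\ge3$ and put $\theta=(s-2)/(s-1)$.

**Theorem 1.** *Assume (V). There are $\varepsilon_0,C>0$, depending only on $M,K,S,T,c_0,L,s$, such that $\tilde f$ is well defined for all $c\in\mathcal C$ and $f\in H_S$, and the following hold.*

*(a) If $f\in H^3$, then*
$$\|\tilde f-f\|_{H^1}\le C\|q\|_{W^{-1,\infty}}\|f\|_{H^3}.$$

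*(b) Let $\|f\|_{H^s}\le1$ and $\ell=\|\Lambda_cf\|_{H^1(\Sigma)}^{1/(s-1)}+\eta(c)$. Then*
$$\|\tilde f-f\|_{H^1}\le C\ell^{s-3}\min\{\ell^2,|q|_\ell\}.\tag{3}$$
*In particular,*
$$\|\tilde f-f\|_{H^1}\le C\|c-c_0\|_\infty\Big(\|\Lambda_cf\|_{H^1(\Sigma)}^{\theta}+\eta(c)^{s-2}\Big).\tag{4}$$

*(c) If $c\in\mathcal U$ and $f\in H^2$, then, with no a priori bound on $f$,*
$$\|\tilde f-f\|_{H^1}\le C\|c-c_0\|_\infty\|\partial_t\Lambda_cf\|_{H^1(\Sigma)}.$$

For $s=3$ and $c\in\mathcal U$, estimate (4) is (2). It is obtained without the convex function, the convex boundary or the $C^2$ bound, and for all times above the optimal threshold.

Parts (a) and (b) also cover speeds that jump, trap rays, or are far from $c_0$. For example, let $q=b(x)p(x/\varrho)$, where $b$ is Lipschitz and supported in $K$, and $p$ is bounded and periodic with mean zero. Writing $p$ as the divergence of a bounded periodic field gives $\|q\|_{W^{-1,\infty}}=O(\varrho)$. So the error is $O(\varrho)$ although $c-c_0$ is of size one.

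The next theorem shows that the exponent, the extra term in (4), and the order $-1$ in (a) are all optimal.

**Theorem 2.** *Assume (V). Assume also that $\partial M$ is strictly convex, that no geodesic re-enters $\overline M$, and that $K\cap S$ contains an open ball $O$.*

*(i) Let $0<\varepsilon,\delta\le1$. Take the supremum over $c\in\mathcal U$ and $f\in H_S$ with $\|c-c_0\|_\infty\le\varepsilon$, $\|f\|_{H^s}\le1$ and $\|\Lambda_cf\|_{H^1(\Sigma)}\le\delta$. Then*
$$\sup\|\tilde f-f\|_{H^1}\asymp\min\{\delta,\ \varepsilon\delta^\theta\}.$$
*The lower bound already holds for smooth $c$ with $\|c-c_0\|_{C^2}\le\varepsilon$.*

*(ii) For every $\Gamma>0$ there is $\kappa_\Gamma>0$ with the following property. For all small $\varepsilon$ there are a smooth $c\in\mathcal C$ and $f\in C_c^\infty(O)$ with $\|c-c_0\|_\infty\le\varepsilon$, $\|c\|_{W^{1,\infty}}\le\kappa_\Gamma^{-1}$, $\|f\|_{H^s}\le1$ and*
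$$\|\tilde f-f\|_{H^1}\ge\Gamma\varepsilon\|\Lambda_cf\|_{H^1(\Sigma)}^\theta+\kappa_\Gamma\varepsilon^{s-1}.$$

*(iii) Fix a nonzero $f\in C_c^\infty(O)$. There are smooth speeds $c_\lambda\in\mathcal C$, bounded in $C^2$ and tending to $c_0$ in $C^1$ as $\lambda\to\infty$, such that*
$$\|\tilde f-f\|_{H^1}\asymp\|q\|_{W^{-1,\infty}}\asymp\lambda^{-3},\qquad\|q\|_\infty\asymp\lambda^{-2},$$
*and $\|(1-\Delta)^{-\sigma/2}q\|_\infty=O(\lambda^{-2-\sigma})$ for every $\sigma>1$.*

By (ii), estimate (2) fails on every $C^\alpha$ neighbourhood of $c_0$ with $\alpha<1$. The speeds in (iii) satisfy the assumptions that [OU] make on $c$. For them (2) gives $\lambda^{-2}$, while Theorem 1 gives the true order $\lambda^{-3}$. For speeds outside $\mathcal U$ and $\delta\ll\varepsilon^{s-1}$, I do not determine the exact worst-case error.

One ingredient, Corollary 7, is a version of the stability theorem of [BDL] for the present geometry. That phenomenon, and the use of the Coifman–Meyer commutator estimate to prove it, are due to them. We give a direct quantitative proof in place of their defect measure argument.

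## 2. Quoted results

We use propagation of singularities, elliptic unique continuation, the basic calculus of classical pseudodifferential operators $\Psi^k$, and the following facts.

**(Q1)** [LLT] Let $\Omega$ be a bounded smooth open set, and let $h\in H^1((0,T)\times\partial\Omega)$ with $h(0)=0$. The solution of $\Box_0v=0$ in $(0,T)\times\Omega$ with zero initial data and Dirichlet data $h$ satisfies
$$\sup_t\big(\|v\|_{H^1(\Omega)}+\|v_t\|_{L^2(\Omega)}\big)\le C\|h\|_{H^1}.$$

**(Q2)** (Seeley, Egorov; see [Ta].) On a flat torus with measure $c_0^{-2}dx$, the operator $B=(-c_0^2\Delta)^{1/2}$ lies in $\Psi^1$ and has principal symbol $c_0|\xi|$. If $Q\in\Psi^k$, then $e^{itB}Qe^{-itB}$, $|t|\le T$, is a bounded family in $\Psi^k$. Its principal symbol is $\sigma_Q\circ\Phi_t$, where $\sigma_Q$ is the principal symbol of $Q$ and $\Phi_t$ is the geodesic flow on covectors.

Moreover, if $a,\psi$ are smooth, $\psi$ is real and $d\psi\ne0$ on $\operatorname{supp}a$, then
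$$Q(ae^{i\lambda\psi})=\lambda^k\sigma_Q(x,d\psi)ae^{i\lambda\psi}+O_{L^2}(\lambda^{k-1}),$$
uniformly for $Q$ in bounded subsets of $\Psi^k$.

**(Q3)** (Calderón, Coifman–Meyer [CM, Proposition IV.7].) If $Q\in\Psi^1$ on a torus and $r$ is Lipschitz, then $\|[Q,r]\|_{L^2\to L^2}\le C\|r\|_{W^{1,\infty}}$, uniformly for $Q$ in bounded subsets of $\Psi^1$.

**(Q4)** [OU, Appendix] Suppose that $\partial M$ is strictly convex and no geodesic re-enters $\overline M$. Let $K'\subset M$ be compact. If $W$ has zero initial data on $\mathbb R^n$ and $\Box_0W\in L^2$ is supported in $[0,T]\times K'$, then $\|W|_\Sigma\|_{H^1(\Sigma)}\le C\|\Box_0W\|_{L^2}$.

We use (Q4) only for Theorem 2. Below, $C$ and $\kappa$ denote positive constants that may change from line to line.

## 3. Energy estimates for measurable speeds

For $c\in\mathcal C$, the operator $P_c=-c^2\Delta$ is self-adjoint and nonnegative on $L^2(\mathbb R^n;c^{-2}dx)$, with domain $H^2$ and form domain $H^1$. Data in $H^1\times L^2$ therefore give a unique solution in

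$$X=C([0,T];H^1)\cap C^1([0,T];L^2),\qquad \|u\|_X=\sup_t\big(\|u\|_{H^1}+\|u_t\|\big).$$

Its energy $\int(c^{-2}u_t^2+|\nabla u|^2)\,dx$ is conserved. Data in $H^2\times H^1$ give a solution in $CH^2\cap C^1H^1\cap C^2L^2$, whose trace lies in $H^1(\Sigma)$. Solutions with data supported in $\overline M$ are supported, for $|t|\le T$, within Euclidean distance $LT$ of $\overline M$.

**Lemma 3.** *Let $c\in\mathcal C$. Suppose that $w\in X$ has zero initial data and $\Box_cw=G_0+\operatorname{div}G$, where $G_0\in C([0,T];L^2)$ and $G\in C^1([0,T];L^2)^n$. Then*
$$\|w\|_X\le C\sup_t\big(\|G_0\|+\|G\|+\|G_t\|\big).$$

*Proof.* For $\varphi\in H^1$ the equation reads
$$\frac{d^2}{dt^2}(c^{-2}w,\varphi)+(\nabla w,\nabla\varphi)=(G_0,\varphi)-(G,\nabla\varphi).$$
Let $\pi_k$ be the spectral projection of $P_c$ for $[0,k]$. On its range the $H^1$ and $L^2$ norms are equivalent. For $\varphi$ in that range, the identity is an ordinary differential equation for $\pi_kw$.

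Test it with $\partial_t\pi_kw$, integrate the $G$ term by parts in time, and let $k\to\infty$. This gives
$$\tfrac12\big(\|c^{-1}w_t(t)\|^2+\|\nabla w(t)\|^2\big)=\int_0^t\big[(G_0,w_t)+(G_t,\nabla w)\big]\,dt'-(G(t),\nabla w(t)).$$
Since $\|w(t)\|\le T\sup\|w_t\|$, we obtain $\|w\|_X^2\le C\|w\|_X\sup_t(\|G_0\|+\|G\|+\|G_t\|)$. ∎

**Lemma 4.** *Let $c,c_1\in\mathcal C$, and let $q=q_0+\operatorname{div}V$ with $q_0,V\in L^\infty$. For $f\in H^2$ and $f\in H^3$ respectively,*
$$\|u_c^f-u_{c_1}^f\|_X\le C\|c-c_1\|_\infty\|f\|_{H^2},\tag{5}$$
$$\|u_c^f-u_0^f\|_X\le C\big(\|q_0\|_\infty\|f\|_{H^2}+\|V\|_\infty\|f\|_{H^3}\big).\tag{6}$$

*Proof.* We have
$$\Box_c(u_c^f-u_{c_1}^f)=(c_1^{-2}-c^{-2})\,\partial_t^2u_{c_1}^f.$$
Also $\partial_t^2u_{c_1}^f=-\cos(t\sqrt{P_{c_1}})P_{c_1}f$ has $L^2$ norm at most $C\|f\|_{H^2}$. So Lemma 3 gives (5).

For (6), let $y=\partial_t^2u_0^f$. It solves $\Box_0y=0$ with data $(c_0^2\Delta f,0)$. Hence $\|y(t)\|\le C\|f\|_{H^2}$ and $\|y\|_X\le C\|f\|_{H^3}$. Since $V$ and $\operatorname{div}V$ are bounded, the product rule applies and gives
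$$\Box_c(u_c^f-u_0^f)=-qy=(-q_0y+V\cdot\nabla y)-\operatorname{div}(Vy).$$
Apply Lemma 3 with $G=-Vy$. ∎

## 4. The energy that leaves $M$

Fix $\chi\in C^\infty(\mathbb R^n;[0,1])$ with $\{\chi>0\}=\mathbb R^n\setminus\overline M$ and $\chi=1$ outside a ball. Put

$$E_\chi(u)=\int\chi\,\big(c_0^{-2}u_t(T)^2+|\nabla u(T)|^2\big)\,dx.$$

Let $c\in\mathcal C$, and let $u\in X$ solve $\Box_cu=0$ with data supported in $\overline M$. Outside $M$ we have $c=c_0$. Applying (Q1) in a large ball with $\overline M$ removed gives

$$E_\chi(u)\le C\|u|_\Sigma\|_{H^1(\Sigma)}^2.\tag{7}$$

We now bound $E_\chi$ from below. Choose a large cube whose interior contains the closed $LT$-neighbourhood of $\overline M$ and the supports of $c_0-1$ and $\chi-1$. Identify its opposite faces. For $|t|\le T$, our solutions may be regarded as solutions on this torus.

Let $B$ be as in (Q2), and let $\langle\cdot,\cdot\rangle$ be the complex inner product of $L^2(c_0^{-2}dx)$. The operator $B$ preserves real functions. Put

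$$m=c/c_0,\qquad p=u_t/m,\qquad z=p-iBu.$$

Then $|z|^2=p^2+(Bu)^2$, and $\langle z,z\rangle$ equals the conserved energy $E$ of $u$. By Poincaré's inequality, $E^{1/2}$ is comparable to the $H^1\times L^2$ norm of the data. Since $m=1$ on $\operatorname{supp}\chi$,

$$\langle\chi z(T),z(T)\rangle=E_\chi(u)+\langle Du(T),u(T)\rangle,\qquad D=B\chi B+c_0^2\operatorname{div}\chi\nabla.\tag{8}$$

The second order symbols in $D$ cancel, so $D$ is a symmetric operator in $\Psi^1$.

Call data $(f_0,f_1)\in H^1\times L^2$ *pure* if they are supported in $S$ and either $f_0=0$ or $f_1=0$. The next lemma uses the compactness–uniqueness argument of [BLR] and the even reflection in time of [SU1].

**Lemma 5.** *Assume (V). If $\Box_0u=0$ and $u$ has pure data, then $E\le CE_\chi(u)$.*

*Proof.* Here $z(t)=e^{-itB}z(0)$. Since $u$ is even or odd in $t$, we have $|z(T)|=|z(-T)|$ pointwise. Thus
$$2\langle\chi z(T),z(T)\rangle=\langle Qz(0),z(0)\rangle,\qquad Q=\sum_\pm e^{\pm iTB}\chi e^{\mp iTB}.$$
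By (Q2), the principal symbol of $Q$ at $(x,\xi)$ is $\chi(\gamma(T))+\chi(\gamma(-T))$, where $\gamma$ is the geodesic issued from $(x,\xi)$. It is nonnegative, and by (V) it is positive over $S$. So there is a smooth $\chi_1\ge0$, vanishing near $S$, such that $Q+\chi_1$ has positive principal symbol everywhere. Gårding's inequality gives
$$E\le C\langle(Q+\chi_1)z(0),z(0)\rangle+C\|z(0)\|_{H^{-1}}^2.$$

Let $\nu=\|f_0\|+\|f_1\|_{H^{-1}}$. Then $\|z(0)\|_{H^{-1}}+\|u(T)\|\le C\nu$. Also $\chi_1z(0)=i[B,\chi_1]f_0$ has $L^2$ norm at most $C\nu$. By (8), $E\le C(E_\chi(u)+\nu E^{1/2}+\nu^2)$, and hence
$$E\le C\big(E_\chi(u)+\nu^2\big).\tag{9}$$

Fix one of the two types of pure data, and let $\mathcal N$ be the subspace on which $E_\chi(u)=0$. The norm $\nu$ is compact relative to $E^{1/2}$. So (9) shows that $\mathcal N$ is finite dimensional, and that $\nu^2$ can be dropped from (9) if $\mathcal N=\{0\}$.

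Let $u$ have data in $\mathcal N$, and regard it again as a solution on $\mathbb R\times\mathbb R^n$. By finite speed of propagation and parity, $u$ is locally constant near $\{\pm T\}\times(\mathbb R^n\setminus\overline M)$. By (V), every null bicharacteristic over $\{0\}\times S$ passes over this set. Propagation of singularities shows that the data of $u$ are smooth.

It follows that $\partial_t^2u$ also has data in $\mathcal N$. Thus the symmetric operator $P_{c_0}$ maps $\mathcal N$ to itself. If $\mathcal N\neq\{0\}$, then $P_{c_0}$ has a compactly supported eigenfunction on $\mathbb R^n$. This contradicts elliptic unique continuation. ∎

The wave group does not depend continuously on $c$ in operator norm. The next result shows that the quadratic form $E_\chi$ nevertheless obeys a Lipschitz bound.

**Proposition 6.** *Let $c\in\mathcal C$ be Lipschitz and let $(f_0,f_1)\in H_0^1(M)\times L^2(M)$. Let $\Box_cu=0$ with data $(f_0,f_1)$, and let $\Box_0u_0=0$ with data $(f_0,f_1/m)$. Then $u$ and $u_0$ have the same energy $E$, and*
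$$|E_\chi(u)-E_\chi(u_0)|\le C\|c-c_0\|_{W^{1,\infty}}E.$$

*Proof.* Let $z_0=\partial_tu_0-iBu_0$. Then $z_0(0)=z(0)$, so the energies agree. By density we may assume $f_0,f_1\in C_c^\infty(M)$. Then $z\in CH^1\cap C^1L^2$.

Put $r=m-1$. From $u_{tt}=-m^2B^2u$ we get
$$z_t=-mB^2u-iB(mp)=-imBz+i[r,B]p.$$
Let $Q(t)=e^{i(T-t)B}\chi e^{-i(T-t)B}$, so that $Q'=-i[B,Q]$. Then
$$\frac d{dt}\langle Qz,z\rangle=\langle i(BrQ-QrB)z,z\rangle+2\operatorname{Re}\langle iQ[r,B]p,z\rangle.$$
We use the identity
$$BrQ-QrB=[B,r]Q+r[B,Q]+[r,QB]+Q[B,r].$$
By (Q2), $Q$ and $[B,Q]$ are bounded families in $\Psi^0$, and $QB$ is a bounded family in $\Psi^1$. By (Q3), each of the four terms, and also $Q[r,B]$, has $L^2$ operator norm at most $C\|r\|_{W^{1,\infty}}$.

Integrate over $[0,T]$ and use $\langle Q(0)z(0),z(0)\rangle=\langle\chi z_0(T),z_0(T)\rangle$. This gives
$$\big|\langle\chi z(T),z(T)\rangle-\langle\chi z_0(T),z_0(T)\rangle\big|\le C\|r\|_{W^{1,\infty}}E.\tag{10}$$

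It remains to compare the terms with $D$ in (8). The function $w(t)=\int_0^t(u-u_0)\,dt'$ has zero initial data. Integrating the two wave equations in time gives
$$\Box_0w=-qu_t-c^{-2}rf_1.$$
By Lemma 3, $\|u(T)-u_0(T)\|=\|w_t(T)\|\le C\|c-c_0\|_\infty E^{1/2}$. Since $D\in\Psi^1$ is symmetric, at time $T$ we have
$$|\langle Du,u\rangle-\langle Du_0,u_0\rangle|\le C\|u-u_0\|\big(\|u\|_{H^1}+\|u_0\|_{H^1}\big)\le C\|c-c_0\|_\infty E.$$
Combine this with (8) and (10). ∎

**Corollary 7.** *Assume (V). If $\varepsilon_0$ is small enough, then $E\le CE_\chi(u)$ for every $c\in\mathcal U$ and every solution of $\Box_cu=0$ with pure data.*

*Proof.* The data $(f_0,f_1/m)$ are also pure. By Lemma 5 and Proposition 6,
$$E\le CE_\chi(u_0)\le CE_\chi(u)+C\varepsilon_0E.$$
Absorb the last term. ∎

This fixes $\varepsilon_0$.

## 5. Proof of Theorem 1

Without convexity, the trace of a finite energy wave need not lie in $H^1(\Sigma)$. We therefore estimate $A$ through an extension of the boundary data. Let $\mathcal T$ be the space of traces $W|_\Sigma$ of functions $W\in X$ with $\Box_0W\in L^1(0,T;L^2)$ and $W(0)|_{\partial M}=0$.

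**Lemma 8.** *For $h=W|_\Sigma\in\mathcal T$, problem (1) has a unique finite energy solution. Moreover $Ah\in H_0^1(M)$ and*
$$\|\nabla(W(0)-Ah)\|_{L^2(M)}\le\Big(\int_M\big(c_0^{-2}W_t(T)^2+|\nabla W(T)|^2\big)dx\Big)^{1/2}+L\|\Box_0W\|_{L^1L^2}.$$

*Proof.* We follow the energy argument of [SU1], with a source term. The function $W(T)-\phi\in H_0^1(M)$ is orthogonal to the harmonic function $\phi$ in the Dirichlet inner product. Hence
$$\|\nabla(W(T)-\phi)\|_{L^2(M)}\le\|\nabla W(T)\|_{L^2(M)}.$$
Let $W_1$ solve $\Box_0W_1=\Box_0W$ in $(0,T)\times M$, with zero Dirichlet data and final data $(W(T)-\phi,W_t(T))$. Then $v=W-W_1$ solves (1). It is unique, by uniqueness for the homogeneous Dirichlet problem. Since $W(0)-Ah=W_1(0)$, the claim is the energy inequality for $W_1$. ∎

For $f\in H_S$, take $W=u_0^f$. Conservation of energy and Lemma 5 give
$$\|\nabla(f-A\Lambda_0f)\|^2\le\|\nabla f\|^2-E_\chi(u_0^f)\le(1-\kappa)\|\nabla f\|^2.$$
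So $I-\Pi A\Lambda_0=\Pi(I-A\Lambda_0)$ is a strict contraction on $H_S$. Therefore $R$ is defined and linear on $\mathcal T$, and
$$\|Rh\|_{H^1}\le C\|Ah\|_{H^1},\qquad R\Lambda_0f=f\quad(f\in H_S).\tag{11}$$

By Corollary 7, the same argument works for the series $R_c$ built with any $c\in\mathcal U$. For such $c$ we thus have $\tilde f-f=(R_{c_0}-R_c)\Lambda_cf$, which is how the error is written in [OU].

**Lemma 9.** *Let $w\in X$. Suppose that $\Box_0w=0$ for $x\notin K$ and that the initial data of $w$ vanish outside $K$. Then $w|_\Sigma\in\mathcal T$ and*
$$\|R(w|_\Sigma)\|_{H^1}\le C\|w\|_X.$$
*Under the hypotheses of Theorem 2, also $\|w|_\Sigma\|_{H^1(\Sigma)}\le C\|w\|_X$.*

*Proof.* Choose $\zeta$ with $1-\zeta\in C_c^\infty(M)$ and $\zeta=0$ near $K$. Then $W=\zeta w$ has zero initial data and the same trace as $w$. Also
$$\Box_0W=-2\nabla\zeta\cdot\nabla w-(\Delta\zeta)w.$$
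At each time this is supported in a fixed compact subset of $M$ and has $L^2$ norm at most $C\|w\|_X$. The first claim follows from Lemma 8 and (11). The second follows from (Q4). ∎

Now let $c\in\mathcal C$ and $f\in H_S$. Lemma 9 applies to $w=u_c^f-u_0^f$. Hence $\Lambda_cf=\Lambda_0f+w|_\Sigma\in\mathcal T$, so $\tilde f$ is defined. By (11), $\tilde f-f=R(w|_\Sigma)$. Therefore
$$\|\tilde f-f\|_{H^1}\le C\|u_c^f-u_0^f\|_X\le C\|f\|_{H^1}.\tag{12}$$

**Part (a).** Combine (12) with (6), and take the infimum over decompositions of $q$.

**Part (b).** Let $\delta=\|\Lambda_cf\|_{H^1(\Sigma)}$ and let $c_1\in\mathcal U$. Note that $E_\chi^{1/2}$ is a seminorm bounded by $C\|\cdot\|_X$. By Corollary 7, (7) and (5),
$$\begin{aligned}\|f\|_{H^1}&\le CE_\chi(u_{c_1}^f)^{1/2}\le CE_\chi(u_c^f)^{1/2}+C\|u_c^f-u_{c_1}^f\|_X\\&\le C\delta+C\|c-c_1\|_\infty\|f\|_{H^2}.\end{aligned}$$
Take the infimum over $c_1$. Since $\|f\|_{H^s}\le1$, interpolation gives $\|f\|_{H^2}\le C\|f\|_{H^1}^\theta$. Thus
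$$\|f\|_{H^1}\le C\delta+C\eta(c)\|f\|_{H^1}^\theta.$$
As $1/(1-\theta)=s-1$, Young's inequality gives $\|f\|_{H^1}\le C(\delta+\eta(c)^{s-1})\le C\ell^{s-1}$. Interpolating again,
$$\|f\|_{H^j}\le C\ell^{s-j},\qquad j=1,2,3.$$
By (12), the error is at most $C\ell^{s-1}$. By (12) and (6), it is also at most $C\ell^{s-3}(\ell\|q_0\|_\infty+\|V\|_\infty)$ for every decomposition of $q$. This proves (3). Estimate (4) follows from $|q|_\ell\le C\ell\|c-c_0\|_\infty$.

**Part (c).** The function $\partial_tu_c^f$ is a finite energy solution with pure data $(0,c^2\Delta f)$. Corollary 7 and (7) give
$$\|\Delta f\|\le C\|\partial_t\Lambda_cf\|_{H^1(\Sigma)}.$$
Since $f\in H^2(\mathbb R^n)$ is supported in $\overline M$, we have $\|f\|_{H^2}\le C\|\Delta f\|$. Now use (12) and (5) with $c_1=c_0$. ∎

## 6. Proof of Theorem 2

### 6.1. Two preliminaries

**A comparison principle.** Let $c\in\mathcal C$ and $f,g\in C_c^\infty(O)$. Suppose that $U\in X$ has initial data $(f,0)$, equals $u_0^g$ outside $K$, and satisfies $\Box_cU=G_0+\operatorname{div}G$ as in Lemma 3. Then $w=u_c^f-U$ has zero initial data and trace $\Lambda_cf-\Lambda_0g$. Lemmas 3 and 9, together with (11), give

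$$\|\tilde f-g\|_{H^1}+\|\Lambda_cf-\Lambda_0g\|_{H^1(\Sigma)}\le C\sup_t\big(\|G_0\|+\|G\|+\|G_t\|\big).\tag{13}$$

Lemma 9 with $w=u_c^f$ also gives

$$\|\Lambda_cf\|_{H^1(\Sigma)}\le C\|f\|_{H^1}.\tag{14}$$

**A phase function.** Take a geodesic $\gamma$ through $O$. By (V) and the absence of re-entry, it is not periodic. So at any self-intersection its two velocities are linearly independent, and a compact segment has only finitely many self-intersections. After shifting the parameter, $x_0=\gamma(0)\in O$ and $\gamma(t)\ne x_0$ for $0<|t|\le T$.

Near $x_0$, let $\psi$ be the signed Riemannian distance to a hypersurface through $x_0$ orthogonal to $\gamma$. Then $|\nabla\psi|^2=c_0^{-2}$, and the integral curves of $Z=c_0^2\nabla\psi$ are geodesics.

Let $\gamma_x$ be the geodesic with $\gamma_x(0)=x$ and $\dot\gamma_x(0)=Z(x)$. For some $t_0>0$ and all $x$ near $x_0$, it is an integral curve of $Z$ for $|t|\le t_0$. By continuity there is a ball $\omega\subset O$ about $x_0$ such that $\gamma_x(t)\notin\omega$ for $x\in\omega$ and $t_0\le|t|\le T$. Therefore

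$$x\in\omega,\quad |t|\le T,\quad \gamma_x(t)\in\omega\quad\Longrightarrow\quad\dot\gamma_x(t)=Z(\gamma_x(t)).\tag{15}$$

### 6.2. Proof of (i)

The upper bound is (3) with $\eta(c)=0$. For the lower bound, we construct a change of speed that imitates a displacement of the source.

Fix a nonzero $a\in C_c^\infty(\omega)$. Put $Y=aZ\cdot\nabla$ and $P=-c_0^2\Delta$. The commutator $[P,Y]$ is a real differential operator of order two. Define
$$b(x)=-\sigma_{[P,Y]}(x,d\psi(x)),\qquad \mathcal D=[P,Y]+bP.$$
The coefficients of $\mathcal D$ are compactly supported in $\omega$. Its principal symbol vanishes at $(x,\pm d\psi(x))$, because $\sigma_P(x,d\psi)=1$.

Let $g=a\cos\lambda\psi$ with $\lambda\ge1$. By (15) and (Q2), the principal symbol of $e^{itB}\mathcal De^{-itB}\in\Psi^2$ vanishes at $(x,\pm d\psi(x))$ for $x\in\omega$ and $|t|\le T$. The last statement of (Q2) then gives $\|\mathcal De^{-itB}g\|\le C\lambda$. Since $u_0^g=\cos(tB)g$,
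$$\|\mathcal Du_0^g(t)\|\le C\lambda,\qquad 0\le t\le T.$$

For small $\tau>0$ with $\tau\lambda\le1$, set
$$c^2=c_0^2(1+\tau b),\qquad f=g+\tau Yg,\qquad U=u_0^g+\tau Yu_0^g.$$
Then
$$c^2\Box_cU=U_{tt}+(1+\tau b)PU=\tau\mathcal Du_0^g+\tau^2bPYu_0^g.$$
Since $\|u_0^g(t)\|_{H^3}\le C\lambda^3$, estimate (13) gives
$$\|\tilde f-g\|_{H^1}\le C(\tau\lambda+\tau^2\lambda^3).$$

On the other hand,
$$Yg=-\lambda a^2\sin\lambda\psi+(Ya)\cos\lambda\psi,$$
so $\|f-g\|_{H^1}\ge\kappa\tau\lambda^2$ for large $\lambda$. Hence there are $\lambda_0\ge1$ and $\kappa_0>0$ such that
$$\|\tilde f-f\|_{H^1}\ge\kappa\tau\lambda^2\qquad\text{whenever }\lambda\ge\lambda_0\text{ and }\tau\lambda\le\kappa_0.$$

In this range $\|f\|_{H^s}\le C\lambda^s$, and (14) gives $\|\Lambda_cf\|_{H^1(\Sigma)}\le C\lambda$. After multiplying $f,g,U$ by a small fixed multiple of $\lambda^{-s}$, we have
$$\|f\|_{H^s}\le1,\qquad\|\Lambda_cf\|_{H^1(\Sigma)}\le\lambda^{1-s},\qquad\|\tilde f-f\|_{H^1}\ge\kappa\tau\lambda^{2-s}.$$

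Take $\lambda=\lambda_0\delta^{-1/(s-1)}$ and $\tau=\kappa_1\min\{\varepsilon,\lambda^{-1}\}$. For a small fixed $\kappa_1\le\kappa_0$ we have $c\in\mathcal U$ and $\|c-c_0\|_{C^2}\le\varepsilon$. The measurement has norm at most $\delta$, and the error is at least $\kappa\min\{\varepsilon\delta^\theta,\delta\}$. ∎

### 6.3. Proof of (ii)

We confine a wave by a weak grating at twice its spatial frequency. This Bragg resonance is the mechanism of the von Neumann–Wigner potential and of the examples in [CZ].

Use normal coordinates $(x',\psi)$ centred at $x_0$, in which $Z=\partial_\psi$. Fix a box $\{|x'|\le d,\ |\psi|\le2d\}\subset\omega$. In this box solve
$$2\nabla\psi\cdot\nabla a_0+a_0\Delta\psi=0,$$
with a nonzero initial value in $C_c^\infty(\{|x'|<d\})$ on $\psi=0$. This is a linear ordinary differential equation along $Z$.

Choose $\varphi\in C_c^\infty(-2d,2d)$ equal to $1$ on $[-d,d]$, and $\beta\in C_c^\infty(\omega)$ equal to $1$ on the box. For $N\ge1$ put
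$$a=a_0e^{-N\psi^2}\varphi(\psi),\qquad b=-8N\psi\beta,$$
$$c^{-2}=c_0^{-2}\Big(1+\frac b\lambda\sin2\lambda\psi\Big),\qquad f=a\cos\lambda\psi+\frac{ab}{16\lambda}\sin3\lambda\psi.$$
Throughout, $\lambda$ is large depending on $N$, while $C$ and $\kappa$ are independent of both. Then $c\in\mathcal C$ and, for a fixed $C_1$,
$$\|c-c_0\|_\infty\le C_1N/\lambda,\qquad\|c\|_{W^{1,\infty}}\le CN.$$

Up to terms that are $O_N(1)$, the function $(\Delta+\lambda^2c^{-2})f$ equals
$$-\lambda(2\nabla\psi\cdot\nabla a+a\Delta\psi)\sin\lambda\psi+\frac{\lambda ab}{2c_0^2}(\sin\lambda\psi+\sin3\lambda\psi)-\frac{\lambda ab}{2c_0^2}\sin3\lambda\psi.$$
By the choice of $a$ and $b$,
$$2\nabla\psi\cdot\nabla a+a\Delta\psi=\frac{ab}{2c_0^2}+2c_0^{-2}a_0e^{-N\psi^2}\varphi'(\psi).$$
So the only surviving term of order $\lambda$ contains $\varphi'(\psi)$, and it is supported where $|\psi|\ge d$. Hence
$$\|(\Delta+\lambda^2c^{-2})f\|\le C\lambda e^{-Nd^2}.$$

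Apply (13) with $U=\cos(\lambda t)f$ and $g=0$. This gives
$$\|\tilde f\|_{H^1}+\|\Lambda_cf\|_{H^1(\Sigma)}\le C\lambda e^{-Nd^2}.$$
As $\lambda\to\infty$,
$$\lambda^{-2}\|\nabla f\|^2\to\tfrac12\int c_0^{-2}a^2\,dx\ge\kappa N^{-1/2}.$$
For integers $k\ge0$ we have $\|f\|_{H^k}\le C_k\lambda^k+O_N(\lambda^{k-1})$. By interpolation, $\|f\|_{H^s}\le C\lambda^s$.

Multiply $f$ by a small fixed multiple of $\lambda^{-s}$ so that $\|f\|_{H^s}\le1$, and set $\varepsilon=C_1N/\lambda$. Since $1+(s-1)\theta=s-1$, the estimates above give
$$\|\tilde f-f\|_{H^1}-\Gamma\varepsilon\|\Lambda_cf\|_{H^1(\Sigma)}^\theta\ge\lambda^{1-s}\Big(\kappa N^{-1/4}-Ce^{-Nd^2}-C\Gamma Ne^{-\theta Nd^2}\Big).$$
Fix $N=N(\Gamma)$ so large that the bracket is positive. The right side is then a positive constant times $\varepsilon^{s-1}$. Every small $\varepsilon$ is obtained by taking $\lambda$ large. ∎

### 6.4. Proof of (iii)

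Let $y=\partial_t^2u_0^f$. This is a fixed smooth function with $y(0)=c_0^2\Delta f\not\equiv0$ and $y_t(0)=0$. Put
$$k=\lambda^{-4}(\Delta f)\cos\lambda x_1,\qquad c_\lambda^{-2}=c_0^{-2}+\Delta k.$$
Then $q=\Delta k$, so $\|q\|_\infty\asymp\lambda^{-2}$ and $\|q\|_{C^j}=O(\lambda^{j-2})$. Also
$$\|q\|_{W^{-1,\infty}}\le\|\nabla k\|_\infty\le C\lambda^{-3}.$$
Since $\hat k$ is $\lambda^{-4}$ times a sum of two translates by $\pm\lambda e_1$ of a Schwartz function,
$$\|(1-\Delta)^{-\sigma/2}q\|_\infty\le C\int(1+|\xi|)^{2-\sigma}|\hat k(\xi)|\,d\xi=O(\lambda^{-2-\sigma}).$$

Set $g=f-ky(0)$ and $U=u_0^g+ky$. Then $U$ has initial data $(f,0)$ and equals $u_0^g$ outside $K$. Using
$$\Delta(ky)=qy+2\operatorname{div}(k\nabla y)-k\Delta y,$$
we find
$$\Box_{c_\lambda}U=q\,\partial_t^2u_0^{g-f}+k\,(c_\lambda^{-2}y_{tt}+\Delta y)-2\operatorname{div}(k\nabla y).$$
Here $\|q\|_\infty\|g-f\|_{H^2}=O(\lambda^{-4})$ and $\|k\|_\infty=O(\lambda^{-4})$. So (13) gives $\|\tilde f-g\|_{H^1}=O(\lambda^{-4})$.

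But $f-g=\lambda^{-4}c_0^2(\Delta f)^2\cos\lambda x_1$ has $H^1$ norm comparable to $\lambda^{-3}$. Together with Theorem 1(a), this gives
$$\kappa\lambda^{-3}\le\|\tilde f-f\|_{H^1}\le C\|q\|_{W^{-1,\infty}}\le C\lambda^{-3}$$
for large $\lambda$. ∎

**Remark.** The lower bounds on $\|\tilde f-f\|_{H^1}$ use $R$ only through (13). They therefore hold for every Lipschitz map $R':H^1(\Sigma)\to H^1(M)$, linear or not, with $R'\Lambda_0g=g$ for all $g\in C_c^\infty(O)$. No Lipschitz reconstruction that is exact for the speed $c_0$ has better rates than time reversal.
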